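\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}.\alph{subsection}) #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{claim*}{Claim}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrC}{\mathcal C}
\newcommand{\scrF}{\mathcal F}
\newcommand{\scrN}{\mathcal N}
\newcommand{\scrP}{\mathcal P}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\Sp}{\mathit{Sp}}
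\newcommand{\gen}{\mathrm{gen}}

\title[Semicontinuity of the spectrum]{Semicontinuity of the spectrum\\ under symplectic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singularity spectrum, reduced modulo $2$, is semicontinuous under arbitrary symplectic embeddings of Milnor fibres into the Milnor fibre of a compound Du Val singularity of dimension at least three. This gives Varchenko-type bounds for disjoint Lagrangian spheres, which are sharp in several families. The main step shows that for any dilating $\bC^*$-action, Seidel's $q$-intersection numbers of vanishing cycles are given by Givental's twisted intersection form.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Suppose that an isolated hypersurface singularity $f$ has a deformation in which singularities $g_1,\dots,g_r$ appear on the same fibre. The Milnor fibres of the $g_i$ then embed, symplectically and disjointly, into that of $f$ \cite{keating14}. The main general restriction on the $g_i$ that can occur is the semicontinuity of the spectrum, proved by Hodge theory in \cite{varchenko83, steenbrink85}. One would like to know whether the restriction depends on the deformation, or only on the symplectic embeddings that it produces. For nodes on hypersurfaces, Seidel asked in \cite[Section 1a]{seidel14} how Varchenko's bounds compare with the possible number of disjoint Lagrangian spheres.

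Modulo $2$, the spectrum is determined by the Seifert form \cite{nemethi95}, and its semicontinuity has a topological proof \cite{borodzik-nemethi12, bnr15}. Both the Seifert form and that proof use the position of the Milnor fibres inside a ball, in real codimension two. An embedding of one Milnor fibre into another carries no such information. Indeed, for smooth embeddings not even the Milnor number is semicontinuous: the Milnor fibre of a threefold node is $S^3 \times D^3$, of which any six-manifold contains arbitrarily many disjoint copies.

We show that the symplectic structure supplies the missing information when $f$ is a compound Du Val singularity of dimension $n \geq 3$. This class contains all singularities whose Hessian has rank at least two, and all Gorenstein terminal threefold singularities. For such $f$, the mod $2$ spectrum is semicontinuous under all symplectic embeddings, with no hypothesis on the $g_i$ (Theorem \ref{th:main}). The closest earlier results are those of \cite{seidel14, seidel15}. They concern nodes, and show (for Hessian rank at least two, in \cite{seidel15}) that disjoint Lagrangian spheres have linearly independent homology classes. For contrast, a closed symplectic six-manifold can contain infinitely many disjoint Lagrangian spheres \cite[Proposition 6.11]{ksw26}.

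Our tool is the theory of dilating $\bC^*$-actions and $q$-intersection numbers from \cite{seidel15}, which builds on \cite{seidel-solomon12}. In \cite[Remark 1.16]{seidel15}, Seidel suggests that for singularities this theory may be related to Givental's twisted Picard-Lefschetz theory \cite{givental88}. We prove that the two agree on vanishing cycles, for every singularity and every dilating action on a manifold which contains its Milnor fibre (Theorem \ref{th:pure}). The generality is essential, because an action obtained by restriction from a larger manifold has no a priori relation with the singularity. The proof is a descent: from a pair of critical points which violates the statement, we produce another whose critical values are closer together. The idea comes from soliton wall-crossing \cite{cecotti-vafa93}, attractor flow trees \cite{denef00} and spectral networks \cite{gmn13}. We use no results from those theories. The additional ingredients are an elementary estimate which confines the descent to a small neighbourhood of the singularity, and an induction on the corank which ends it.

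The method has a limitation. Since $q$-intersection numbers are Euler characteristics, they see the spectrum only modulo $2$, and we do not decide whether the unreduced spectrum is semicontinuous under symplectic embeddings.

The paper is organized as follows:
\begin{itemize} \itemsep0.5em
\item Section \ref{sec:results} states the results and works out examples.
\item Section \ref{sec:background} collects what we need about $q$-intersection numbers, and about vanishing cycles in families.
\item Section \ref{sec:descent} proves the comparison with Givental's form. The descent itself is in Section \ref{sec:descent}.c.
\item Section \ref{sec:cdv} treats compound Du Val singularities by induction on the dimension, and deduces semicontinuity.
\end{itemize}

\section{Embeddings of Milnor fibres\label{sec:results}}

\subsection{The Seifert form and the spectrum}
We begin with the classical invariants.

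\begin{setup}
A singularity of dimension $n$ is a holomorphic germ $g: (\bC^{n+1},0) \rightarrow (\bC,0)$ with an isolated critical point. We always assume $n \geq 2$. We write $\mu_g$ for the Milnor number and $M_g$ for the Milnor fibre. The latter is a simply connected Liouville domain, whose completion is independent of all choices \cite[Section 2]{keating15}.

An embedding of $M_g$ into a symplectic $2n$-manifold means a symplectic embedding, after multiplying the symplectic form of $M_g$ by some positive constant. The Liouville flow shrinks any compact subset of the completion into $M_g$. We use this tacitly to move Lagrangian spheres, and isotopies between them, into $M_g$.
\end{setup}

Intersection numbers are normalized as in \cite{seidel15}, so that $L \cdot L = \chi(L)$ for an oriented closed Lagrangian submanifold. Given a distinguished basis of oriented vanishing cycles $(V^1,\dots,V^{\mu_g})$, let $A_g$ be the upper triangular matrix with $1$ on the diagonal and entries $V^i \cdot V^j$ for $i<j$. Up to sign and transposition, this is the Seifert matrix \cite[Section 2]{agv}. Givental's twisted intersection form has the matrix
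\begin{equation} \label{eq:givental}
G_g = A_g + (-1)^n q A_g^T,
\end{equation}
with entries in $R = \bZ[q,q^{-1}]$. Its determinant is a polynomial with constant term $1$, and in particular is nonzero. For Laurent polynomials and rational functions, a superscript $*$ denotes the substitution $q \mapsto q^{-1}$. For matrices, it includes transposition.

The spectrum $\Sp(g)$ consists of $\mu_g$ rational numbers in $(0,n+1)$, counted with multiplicity. A node has spectrum $\{(n+1)/2\}$, and adding the square of a new variable shifts the spectrum by $1/2$. For $\alpha \in \bR$, set
\begin{equation}
\nu_g(\alpha) = \# \big( \Sp(g) \cap ((\alpha,\alpha+1] + 2\bZ) \big).
\end{equation}
Thus $\nu_g(\alpha) + \nu_g(\alpha+1) = \mu_g$. Specializing \eqref{eq:givental} to $q = e^{2\pi i \alpha}$ gives $\omega H_g(\alpha)$, where
\begin{equation} \label{eq:hermitian}
H_g(\alpha) = \bar\omega A_g + \omega A_g^T, \qquad \omega = e^{\pi i (\alpha - n/2)}.
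\end{equation}
The matrix $H_g(\alpha)$ is hermitian.

\begin{proposition}[N\'emethi] \label{th:nemethi}
If $e^{2\pi i\alpha}$ is not an eigenvalue of the monodromy of $g$, then $H_g(\alpha)$ is nondegenerate and has exactly $\nu_g(\alpha)$ positive eigenvalues.
\end{proposition}

This is a consequence of \cite[Theorem 6.5]{nemethi95}. It is stated in terms of Levine-Tristram signatures in \cite[Corollary 2.4.6]{borodzik-nemethi12} and \cite[Section 3.1]{bnr15}. For $\alpha \notin \bZ$, the Levine-Tristram matrix is a multiple of \eqref{eq:hermitian} or of its transpose, by a factor depending only on $n$ and $\alpha$. The sign is fixed by looking at the node, where $H_g(\alpha) = 2\cos(\pi(\alpha-n/2))$. The case $\alpha \in \bZ$ follows by continuity.

\subsection{Givental's form from Floer cohomology}
Let $M^{2n}$ be an exact symplectic manifold with a dilating $\bC^*$-action, in the sense of \cite[Definitions 4.1 and 4.3]{seidel15}. Lagrangian spheres in $M$ can be made equivariant, and any two then have a $q$-intersection number $L_0 \cdot_q L_1 \in R$. We recall its properties in Section \ref{sec:background}.a. In general, a single such number can involve several powers of $q$ \cite[Example 1.20]{seidel15}. Our first result says that this does not happen in a distinguished basis of a singularity.

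\begin{theorem} \label{th:pure}
Let $M^{2n}$ have a dilating $\bC^*$-action, and let $g$ be any singularity of dimension $n$. Take an embedding of $M_g$ into $M$, and a distinguished basis of vanishing cycles $(V^i)$ in $M_g$. Then the $V^i$ can be made equivariant in $M$ in such a way that
\begin{equation}
V^i \cdot_q V^j = (G_g)_{ij} \quad \text{for all $i,j$.}
\end{equation}
\end{theorem}

\subsection{Semicontinuity}
The ambient manifolds in our applications come from the following class.

\begin{definition}
A singularity $f$ is compound Du Val if its restriction to a generic three-dimensional linear subspace is a simple (ADE) surface singularity.
\end{definition}

If the Hessian of $f$ has rank at least $2$, that restriction is of type $(A)$. For $n = 3$, the compound Du Val singularities in this sense are exactly the Gorenstein terminal singularities \cite{reid83}.

\begin{theorem} \label{th:main}
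Let $f$ be a compound Du Val singularity of dimension $n \geq 3$. Let $g_1,\dots,g_r$ be any singularities of dimension $n$ whose Milnor fibres embed into $M_f$ with pairwise disjoint images. Then there is a matrix $C$ over $\bQ(q)$ such that
\begin{equation} \label{eq:isometry}
C^* G_f \, C = G_{g_1} \oplus \cdots \oplus G_{g_r},
\end{equation}
and one has
\begin{equation} \label{eq:semicontinuity}
\nu_{g_1}(\alpha) + \cdots + \nu_{g_r}(\alpha) \leq \nu_f(\alpha) \quad \text{for all $\alpha \in \bR$.}
\end{equation}
In particular, $\mu_{g_1} + \cdots + \mu_{g_r} \leq \mu_f$. If equality holds, the spectrum of $f$ agrees modulo $2$ with the union of the spectra of the $g_i$.
\end{theorem}

\begin{corollary} \label{th:spheres}
Let $f$ be as in Theorem \ref{th:main}. Suppose that $M_f$ contains $r$ pairwise disjoint Lagrangian rational homology spheres which are {\em Spin}. Then $r \leq \nu_f(\alpha)$ whenever $\alpha < (n+1)/2 \leq \alpha+1$.
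\end{corollary}

Under a stronger assumption on $f$, the isometry is integral. This allows one to use open intervals, as Varchenko does in his bound for nodes.

\begin{theorem} \label{th:integral}
Suppose in addition that the Hessian of $f$ has rank at least $3$. Then the matrix $C$ in \eqref{eq:isometry} can be taken to have entries in $R$. If $f$ is also weighted homogeneous, the bound in Corollary \ref{th:spheres} improves to
\begin{equation} \label{eq:open}
r \leq \#\big( \Sp(f) \cap ((\alpha,\alpha+1) + 2\bZ) \big) \quad \text{whenever } \alpha < (n+1)/2 < \alpha+1.
\end{equation}
\end{theorem}

There is also a statement about ordinary homology. For Lagrangian spheres and Hessian rank at least $2$, it reduces to \cite[Corollary 1.18]{seidel15}, and its proof follows the one given there.

\begin{corollary} \label{th:homology}
In the situation of Theorem \ref{th:main}, let $\bK$ be any field. The Seifert form $\bigoplus_i A_{g_i}$ vanishes identically on the kernel of
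\begin{equation} \label{eq:homology}
\textstyle \bigoplus_i H_n(M_{g_i};\bK) \longrightarrow H_n(M_f;\bK).
\end{equation}
In particular, if all $g_i$ are simple singularities, \eqref{eq:homology} is injective for $\bK = \bQ$. Every Lagrangian sphere in $M_f$ has a nonzero and primitive homology class.
\end{corollary}

\subsection{Examples}
In these examples, upper bounds come from the results above. Lower bounds come from the vanishing cycles of nodal deformations.

\begin{example} \label{th:curves}
Let $f = p(x,y) + z_1^2 + \cdots + z_{n-1}^2$, where $n \geq 3$ and $p$ is a plane curve singularity with $b$ branches. The spectrum of $p$ lies in $(0,2)$, is symmetric about $1$, and contains $1$ with multiplicity $b-1$. Hence
\[
\nu_f((n-1)/2) = (\mu_p + b - 1)/2 = \delta(p).
\]
Since $p$ has a deformation with $\delta(p)$ nodes on one fibre, the maximal number of disjoint Lagrangian spheres in $M_f$ is exactly $\delta(p)$. For odd $n$, this can also be deduced from the linear independence in \cite[Corollary 1.18]{seidel15}. For even $n$ it cannot. If $p$ is homogeneous of degree $d$, then $\delta(p) = d(d-1)/2$, whereas the intersection form only gives a bound asymptotic to $3d^2/4$.

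For the same homogeneous $p$, let the $g_i$ be of type $(A_2)$. The cusp has spectrum $\{5/6,7/6\}$, and $p$ has $(23/36 + o(1))d^2$ spectral numbers in $(1/6,7/6]$. Therefore $M_f$ contains at most $(23/72 + o(1))d^2$ disjoint copies of the $(A_2)$ Milnor fibre. The constant is the one in Varchenko's bound for cusps on plane curves.
\end{example}

\begin{example} \label{th:surfaces}
Let $f = p(x_1,x_2,x_3) + z_1^2 + \cdots + z_{n-2}^2$, where $n \geq 5$ and $p$ is homogeneous of degree $d$ with an isolated singularity. The spectrum of $p$ consists of the numbers $(i+j+k)/d$ with $1 \leq i,j,k \leq d-1$. For $d = 3,4,5$, apply \eqref{eq:open} to the intervals which correspond to $(2/3,5/3)$, $(3/4,7/4)$ and $(3/5,8/5)$, respectively. Their nontrivial translates by $2\bZ$ contain no spectral numbers, so the bounds are
\[
1+3 = 4, \qquad 3+6+7 = 16, \qquad 3+6+10+12 = 31.
\]
These are the numbers of nodes on the surfaces of Cayley, Kummer and Togliatti. After removing a generic plane and rescaling, such a surface is a fibre of a small deformation of a homogeneous singularity. Moreover, the completed Milnor fibre depends only on $d$ and $n$. Hence the maximal number of disjoint Lagrangian spheres in $M_f$ is exactly $4$, $16$ and $31$, respectively.
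\end{example}

\section{Picard-Lefschetz background\label{sec:background}}

\subsection{$q$-intersection numbers}
Let $M^{2n}$ have a dilating $\bC^*$-action. We use the following facts from \cite[Sections 1.c and 4.a]{seidel15}.
\begin{itemize} \itemsep0.5em
\item A Lagrangian rational homology sphere $L$ which is {\em Spin} can be made into an equivariant brane. Changing its grading or equivariant structure multiplies $q$-intersection numbers by $\pm q^k$, and all such factors occur.
\item The number $L_0 \cdot_q L_1$ is the graded Euler characteristic of $\mathit{HF}^*(L_0,L_1)$. Hence it is invariant under Lagrangian isotopies of spheres, and specializes to $L_0 \cdot L_1$ at $q = 1$. It vanishes if the $L_i$ are disjoint, and has the form $\pm q^k$ if they meet transversely in one point.
\item For $L$ as above, and for any equivariant $L_0,L_1$,
\begin{equation} \label{eq:symmetry}
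L \cdot_q L = 1 + (-1)^n q, \qquad L_1 \cdot_q L_0 = (-1)^n q\, (L_0 \cdot_q L_1)^*.
\end{equation}
\item If $V$ is an equivariant sphere and $L_1$ is equivariant, the Dehn twist image $\tau_V(L_1)$ can be made equivariant so that, for all $L_2$,
\begin{equation} \label{eq:pl}
L_2 \cdot_q \tau_V(L_1) = L_2 \cdot_q L_1 - (L_2 \cdot_q V)(V \cdot_q L_1).
\end{equation}
\end{itemize}

Take the free $R$-module generated by the equivariant branes. Extend $\cdot_q$ to it, antilinearly in the first variable with respect to $*$, and let $\scrN$ be the quotient by the nullspace. We write the induced pairing on $\scrN$ as $v \cdot w$. A {\em lift} of a Lagrangian sphere $V$ is the class in $\scrN$ of any equivariant version of $V$, considered up to sign. By the first equation in \eqref{eq:symmetry}, $\bZ$ acts freely and transitively on the set of lifts, through multiplication by powers of $q$.

A lift $v$ of $V$ determines an automorphism
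\begin{equation}
T_v(w) = w - (v \cdot w)\, v, \qquad T_v^{-1}(w) = w - (-1)^n q^{-1} (v \cdot w)\, v
\end{equation}
of $\scrN$. It does not depend on the choice of lift, and is an isometry by \eqref{eq:symmetry}. By \eqref{eq:pl}, it takes lifts of a sphere $W$ to lifts of $\tau_V(W)$.

\subsection{Pure sequences}
The Hurwitz move on sequences of spheres replaces $(V^k,V^{k+1})$ by $(\tau_{V^k}(V^{k+1}),V^k)$. Its counterpart on lifts is
\begin{equation} \label{eq:hurwitz}
(v_k,v_{k+1}) \longmapsto (T_{v_k} v_{k+1},\, v_k).
\end{equation}
Because $T_v$ is an isometry, we have $T_{T_v w} = T_v T_w T_v^{-1}$. Hence \eqref{eq:hurwitz} defines an action of the braid group.

\begin{definition}
A sequence of lifts $(v_1,\dots,v_m)$ is pure if $v_i \cdot v_j \in \bZ$ for all $i<j$.
\end{definition}

By \eqref{eq:symmetry} and specialization to $q = 1$, Theorem \ref{th:pure} says precisely that a distinguished basis has a pure sequence of lifts.

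\begin{lemma} \label{th:rigid}
Let $(v_1,\dots,v_m)$ be pure, and let $(v_1',\dots,v_m')$ be its image under a braid.
\begin{itemize}
\item[(i)] The sequence $(v_i')$ is pure.
\item[(ii)] If $v_i'$ and $v_i$ are lifts of isotopic spheres for each $i$, then $v_i' = \pm v_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a = v_k \cdot v_{k+1} \in \bZ$. The move \eqref{eq:hurwitz} and its inverse replace $(v_k,v_{k+1})$ by $(v_{k+1} - a v_k, v_k)$ and $(v_{k+1}, v_k - a v_{k+1})$, respectively. In both cases the new pair has pairing $-a$, by \eqref{eq:symmetry}. All other pairings above the diagonal are integer combinations of the previous ones. This proves (i), and shows that each $v_i'$ is an integer combination of the $v_j$.

The Gram matrix of a pure sequence has the form \eqref{eq:givental}, so its determinant is nonzero. The $v_j$ are therefore linearly independent over $R$. Hence $v_i' = \pm q^k v_i$ is possible only for $k = 0$.
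\end{proof}

Any two distinguished bases of a singularity are related by Hurwitz moves, up to isotopy and to a symplectomorphism of the completed Milnor fibre. Since Theorem \ref{th:pure} concerns all embeddings, it follows from (i) that we may prove it for any one basis.

\subsection{Vanishing cycles in families}
Let $g$ have corank $k \geq 2$. We write it as $g_0(x_1,\dots,x_k) + x_{k+1}^2 + \cdots + x_{n+1}^2$.

\begin{setup} \label{th:family}
Let $P$ be the space of polynomials in $x_1,\dots,x_k$ of degree at most $\mu = \mu_g$, with the Euclidean norm on coefficients. Set $g_s = g+s$ for $s \in P$. Choose a Milnor ball $B \subset \bC^{n+1}$, a small closed disc $D \subset \bC$ about $0$ with a base point on $\partial D$, and a much smaller open ball $S \subset P$ about $0$. For each $s \in S$, the function $g_s$ has critical points of total multiplicity $\mu$ in $B$. They lie in $\bC^k$, and their values lie in the interior of $D$.

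The fibres of $g_s|B$ over the base point form a family of Liouville domains over the contractible space $S$. We identify their completions with that of $M_g$.
\end{setup}

Consider the critical space
\begin{equation}
\Sigma = \{(s,x) \in S \times B \;:\; dg_s(x) = 0\}.
\end{equation}
It is smooth, since the equations can be solved for the linear part of $s$. The projection $\Sigma \rightarrow S$ is finite. For sufficiently small $S$, the local conic structure theorem for the function $|s|^2$ on $\Sigma$ shows that $\Sigma$ is contractible.

Let $S^0 \subset S$ be the set where $g_s$ has $\mu$ distinct critical values. It is the complement of a hypersurface. Let $\Sigma^0 \subset \Sigma$ be its preimage. For $s \in S^0$, the braid group acts simply transitively on the isotopy classes of distinguished systems of vanishing paths, and changes the vanishing cycles by Hurwitz moves. If $s$ and the paths move continuously, the vanishing cycles change by Lagrangian isotopies. For these facts, see \cite[Section 16]{seidel08} and \cite[Section 2]{keating15}.

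Take $s \in S^0$, and an embedded closed disc $\Omega$ in the interior of $D$ whose boundary avoids the critical values. Call a distinguished system {\em adapted to $\Omega$} if the following holds. The paths ending in $\Omega$ are consecutive, run in parallel along one arc from the base point to $\partial\Omega$, and then stay in $\Omega$. The other paths avoid $\Omega$. We call the part of the basis that belongs to $\Omega$ its {\em block}.

We also need the local structure near an arbitrary $s_0 \in S$. Let $u$ be a critical value of $g_{s_0}$, and let $y_1,\dots,y_r$ be the critical points with that value. Choose a small round disc $\Omega$ about $u$, and then a small ball $S'$ about $s_0$. For $s \in S'$, the critical points of $g_s$ with values in $\Omega$ fall into {\em clusters}, one near each $y_i$.

\begin{lemma} \label{th:clusters}
Take $s \in S' \cap S^0$ and a system adapted to $\Omega$. The Milnor fibres of the germs $(g_{s_0},y_i)$ embed disjointly into $M_g$. Up to isotopy, the vanishing cycles of the $i$-th cluster lie in the $i$-th of these, and form a distinguished basis there.
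\end{lemma}

This is the usual embedding associated to an adjacency \cite[Lemma 9.9]{keating14}, \cite[Section 2]{keating15}. One obtains it by intersecting a fibre over $\partial\Omega$ with disjoint Milnor balls about the $y_i$, and transporting along the arc to the base point.

\section{The descent\label{sec:descent}}

We prove Theorem \ref{th:pure} by induction on the corank. A singularity of corank at most $1$ is of type $(A)$. It has a distinguished basis in which consecutive spheres meet transversely in one point, and all other pairs are disjoint \cite{khovanov-seidel02}. Choosing the lifts one after another gives a pure sequence.

For the rest of this section, $g$ has corank $k \geq 2$, and we work in Setup \ref{th:family} with a fixed embedding of $M_g$ into $M$. We assume the theorem for all singularities of smaller corank.

\subsection{Coherent lifts}
Given $(s,x) \in \Sigma^0$, choose a distinguished system, and take the set of lifts of the vanishing cycle belonging to $x$. The moves \eqref{eq:hurwitz} identify these sets for different systems. The identifications are consistent, because they satisfy the braid relations. Call the resulting set $\scrP_{s,x}$. Since lifts are unchanged by isotopies, these sets form a principal $\bZ$-bundle
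\begin{equation}
\scrP \longrightarrow \Sigma^0.
\end{equation}

Fix $s$ and a disc $\Omega$ as above, together with an element of $\scrP_{s,x}$ for each critical point $x$ with value in $\Omega$. We say that {\em $\Omega$ is pure} if, for an adapted system, the resulting sequence of lifts of its block is pure.

This does not depend on the adapted system. Two such systems differ by moves inside the block, and by moves which treat the block as a single path. The first kind preserve purity by Lemma \ref{th:rigid}(i). The second kind either leave the block unchanged, or apply one isometry $T_v^{\pm 1}$ to all of its members. Clearly, a disc contained in a pure disc is pure. If the lifts come from a continuous section of $\scrP$, purity is also unchanged when $s \in S^0$ and $\Omega$ move, as long as no critical value crosses $\partial\Omega$.

\begin{lemma} \label{th:local}
In the situation of Lemma \ref{th:clusters}, let $U \subset \Sigma^0$ consist of the critical points over $S'$ with values in $\Omega$.
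\begin{itemize}
\item[(i)] In the block of $\Omega$, lifts belonging to different clusters are orthogonal.
\item[(ii)] Suppose that all $y_i$ have corank less than $k$. Then $\scrP|U$ has a continuous section, and $\Omega$ is pure for every such section and every $s \in S' \cap S^0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the spheres can be made disjoint.

For (ii), fix one $s$ and one adapted system. We take the arc from the base point to $\Omega$ to stay away from all other critical values, for all parameters in $S'$. By Lemma \ref{th:clusters} and the induction hypothesis, each cluster has a pure sequence of lifts. By (i), these combine to a pure sequence $(v_1,\dots,v_m)$ for the whole block.

Now transport the system and the lifts around a loop in $S' \cap S^0$, keeping the arc fixed. The spheres and their lifts do not change. The paths in the block return changed by some braid $\beta$ supported in $\Omega$. For those new paths, the original choice of elements of $\scrP$ gives the sequence $\beta(v_1,\dots,v_m)$, and the transported choice gives $(v_1,\dots,v_m)$. These are lifts of isotopic spheres, so they agree by Lemma \ref{th:rigid}(ii). Thus our choice is invariant under monodromy. It extends to a continuous section over $U$, for which $\Omega$ is pure.

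The part of $U$ belonging to one cluster is connected, being the complement of a hypersurface in a connected complex manifold. Any other continuous section therefore differs from ours by one power of $q$ for each cluster. This does not change the pairings within a cluster, and the other pairings are zero.
\end{proof}

\begin{lemma} \label{th:section}
$\scrP$ has a continuous section over all of $\Sigma^0$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is simply connected, $\pi_1(\Sigma^0)$ is normally generated by small loops around generic points of the components of the hypersurface $\Sigma \setminus \Sigma^0$. The quadratic terms of $s$ can be varied freely, so the critical points of corank at least $2$ form a subset of codimension $3$ in $\Sigma$. Its image in $S$ also has codimension $3$. Hence, if $(s_0,x_0)$ is one of our generic points, all critical points of $g_{s_0}$ have corank at most $1$. By Lemma \ref{th:local}(ii), $\scrP$ has trivial monodromy along the small loop.
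\end{proof}

Fix such a section from now on. We have to show that the full distinguished basis is pure. Since $S^0$ is connected, this property does not depend on $s \in S^0$.

\subsection{Straight segments}
Let $S^{\gen} \subset S^0$ be the set where no three critical values are collinear. The derivative of the critical value $g_s(x)$ in the direction $p \in P$ is $p(x)$. By polynomial interpolation, the $\mu$ critical values are therefore part of a local coordinate system on $S^0$. It follows that $S^{\gen}$ is dense. Moreover, inside any ball, two points of $S^{\gen}$ can be joined by a path in $S^0$ which leaves $S^{\gen}$ only finitely often, each time by a transverse crossing with a single collinear triple. We call these {\em generic paths}.

Take $s \in S^{\gen}$ and distinct critical points $x,y$ of $g_s$. A thin disc around the straight segment from $g_s(x)$ to $g_s(y)$ contains only those two critical values. Its block is a pair of lifts $(v,w)$. We call the triple $(s,x,y)$ {\em pure} if $v \cdot w \in \bZ$, {\em impure} otherwise, and {\em orthogonal} if $v \cdot w = 0$. A Hurwitz move changes $v \cdot w$ to $-(v \cdot w)^*$, so these notions do not depend on choices.

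\begin{lemma} \label{th:segments}
\ 
\begin{itemize}
\item[(i)] If all triples over some $s \in S^{\gen}$ are pure, the full basis is pure.
\item[(ii)] Along a generic path, the purity of $(s,x,y)$ can change only when a third critical value $g_s(z)$ crosses the segment between $g_s(x)$ and $g_s(y)$. If it does change, then neither $(s,x,z)$ nor $(s,z,y)$ is orthogonal, and one of these two is impure on both sides of the crossing.
\end{itemize}
\end{lemma}

\begin{proof}
Take vanishing paths which leave the critical values along parallel rays in a generic direction, and then follow $\partial D$ to the base point. Let $v_1,\dots,v_\mu$ be the lifts, and $c_1,\dots,c_\mu$ the critical values.

Given $i<j$, move the $j$-th path next to the $i$-th. For each intermediate index, use the move \eqref{eq:hurwitz} or its inverse, according to the side of the segment $[c_i,c_j]$ on which that critical value lies. The result is adapted to a thin disc around the segment. The move \eqref{eq:hurwitz} applies a reflection to the travelling lift, and the inverse move leaves that lift unchanged. Hence the pairing attached to the segment is
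\begin{equation} \label{eq:segment}
v_i \cdot T_{v_{k_1}} \cdots T_{v_{k_l}} v_j,
\end{equation}
where $i < k_1 < \cdots < k_l < j$ are the indices on one side. Expanding \eqref{eq:segment} gives $v_i \cdot v_j$, plus an integer polynomial in pairings $v_a \cdot v_b$ with $i \leq a < b \leq j$ and $(a,b) \neq (i,j)$. Part (i) follows by induction on $j-i$.

For (ii), the first statement is the isotopy invariance of purity. At a crossing, take a thin disc containing the three collinear values, and apply \eqref{eq:segment} to its block $(v_1,v_2,v_3)$. On both sides of the crossing, the short segments have pairings $v_1 \cdot v_2$ and $v_2 \cdot v_3$. The long segment has pairing $v_1 \cdot v_3$ on one side, and
\[
v_1 \cdot v_3 - (v_1 \cdot v_2)(v_2 \cdot v_3)
\]
on the other. If exactly one of these two expressions is an integer, then $(v_1 \cdot v_2)(v_2 \cdot v_3)$ is not. So both factors are nonzero, and one of them is not an integer.
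\end{proof}

\subsection{Proof of Theorem \ref{th:pure}}
The estimate which controls the descent is the following.

\begin{lemma} \label{th:cubic}
There is a constant $\kappa>0$ such that, for all $s \in S$ and all critical points $x,y$ of $g_s$,
\begin{equation} \label{eq:cubic}
|g_s(x) - g_s(y)| \leq \kappa^3 |x-y|^3.
\end{equation}
\end{lemma}

\begin{proof}
The function $h(t) = g_s(y + t(x-y))$ satisfies $h'(0) = h'(1) = 0$. Integrating by parts twice gives $h(1) - h(0) = -\frac12 \int_0^1 t(1-t) h'''(t)\, dt$. The third derivatives of $g_s$ are uniformly bounded on $B$.
\end{proof}

Suppose that the full basis is not pure. By Lemma \ref{th:segments}(i), there is then an impure triple over every $s \in S^{\gen}$. Write $s = s' + s''$, where $s'$ is the homogeneous linear part.

{\em Step 1: a minimal triple.} The Hessian of $g_0+s$ is a map from $B \cap \bC^k$ to the space of symmetric $k \times k$ matrices. That space has dimension $k(k+1)/2 > k$. After adding a generic small quadratic form, the Hessian is therefore nowhere zero on $B \cap \bC^k$. This is an open condition which involves only $s''$. We can thus find $s_1 \in S^{\gen}$, arbitrarily close to $0$, and $\eta>0$, such that:
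\begin{equation} \label{eq:corank}
\text{if $|s'' - s_1''| \leq \eta$, all critical points of $g_s$ have corank less than $k$.}
\end{equation}
For a constant $\Lambda \geq 1$, define a continuous function on $\Sigma \times_S \Sigma$ by
\begin{equation}
\Psi(s,x,y) = |s' - s_1'| + \Lambda |s'' - s_1''| + 3\kappa\, |g_s(x) - g_s(y)|^{2/3}.
\end{equation}
Let $\epsilon$ be its value on an impure triple over $s_1$. This does not depend on $\Lambda$, and tends to zero as $s_1 \rightarrow 0$. Choose $s_1$ so small that the closed $\epsilon$-ball about it lies in $S$. Then choose $\Lambda$ so that $\epsilon/\Lambda \leq \eta$.

Let $Z \subset \Sigma \times_S \Sigma$ be the closure of the set of impure triples. The set $Z \cap \{\Psi \leq \epsilon\}$ is compact and nonempty. Hence $\Psi|Z$ attains its minimum at some point $(s_0,x_0,y_0)$. By \eqref{eq:corank}, all critical points of $g_{s_0}$ have corank less than $k$. Put
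\[
u_0 = g_{s_0}(x_0), \qquad u_1 = g_{s_0}(y_0), \qquad m = |u_0-u_1|.
\]

We claim that $m>0$. Otherwise, there would be impure triples arbitrarily close to $(s_0,x_0,y_0)$, whose segments lie in a small disc about $u_0$. But that disc is pure, by Lemma \ref{th:local}(ii).

{\em Step 2: impurity persists nearby.} Let $S'$ be a small ball about $s_0$. For $s \in S'$, write $X(s)$ and $Y(s)$ for the clusters of critical points near $x_0$ and $y_0$.

\begin{claim*}
If $S'$ is small enough, then for every $s \in S'$ there are $x \in X(s)$ and $y \in Y(s)$ with $(s,x,y) \in Z$.
\end{claim*}

Since $Z$ is closed and $S^{\gen}$ is dense, it suffices to find an impure triple of this kind over each $s \in S' \cap S^{\gen}$. There is one over some such $s$, because $(s_0,x_0,y_0) \in Z$. We show that this property survives along generic paths in $S'$.

Suppose that an impure triple $(s,x,y)$, with $x \in X(s)$ and $y \in Y(s)$, becomes pure as $g_s(z)$ crosses its segment. By Lemma \ref{th:segments}(ii), and after exchanging the roles of $x$ and $y$ if necessary, $(s,z,y)$ is impure on both sides and $(s,x,z)$ is not orthogonal. Let $z_0$ be the critical point of $g_{s_0}$ to whose cluster $z$ belongs. There are only finitely many possibilities for $z_0$. So if $S'$ is small, $g_{s_0}(z_0)$ must lie on the closed segment $[u_0,u_1]$.

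If $g_{s_0}(z_0) \neq u_0$, then $\Psi(s_0,z_0,y_0) < \Psi(s_0,x_0,y_0)$. For small $S'$, the impure triple $(s,z,y)$ would then contradict minimality. Hence $g_{s_0}(z_0) = u_0$, and the segment between $g_s(x)$ and $g_s(z)$ lies in the small disc about $u_0$. Since $(s,x,z)$ is not orthogonal, Lemma \ref{th:local}(i) shows that $z \in X(s)$. So $(s,z,y)$ is an impure triple of the required kind after the crossing. This proves the claim.

{\em Step 3: decreasing $\Psi$.} Let $\ell$ be the linear function on $\bC^k$, of norm $1$, such that
\[
\ell(x_0 - y_0) = -|x_0-y_0|\, (u_0-u_1)/m.
\]
Consider $s = s_0 + t\ell$ for small $t>0$. Along any Puiseux branch $x(t)$ of critical points, the derivative of the critical value is $\ell(x(t))$. Therefore, for all $x \in X(s)$ and $y \in Y(s)$,
\[
|g_s(x) - g_s(y)| = \big|u_0 - u_1 + t\,\ell(x_0-y_0)\big| + o(t) = m - t\,|x_0-y_0| + o(t).
\]
By \eqref{eq:cubic}, $|x_0-y_0| \geq m^{1/3}/\kappa$. Since $s''$ has not changed, we get
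\begin{equation}
\Psi(s,x,y) - \Psi(s_0,x_0,y_0) \leq t - 2\kappa\, m^{-1/3} |x_0-y_0|\, t + o(t) \leq -t + o(t).
\end{equation}
By Step 2, one of these triples lies in $Z$. For small $t$ this contradicts minimality, and the theorem is proved. \qed

\section{Compound Du Val singularities\label{sec:cdv}}

\subsection{Simple surface singularities}
We first recall the two results from \cite{seidel15} which drive the induction on the dimension.

\begin{theorem}[{\cite[Theorems 1.12 and 1.17]{seidel15}}] \label{th:seidel}
Let $E^{2n}$, $n \geq 3$, be the total space of an exact Lefschetz fibration over a disc, with trivialized canonical bundle. Suppose that its fibre $F$ has a dilating $\bC^*$-action. Make a basis of vanishing cycles $(W^1,\dots,W^m)$ equivariant. Let $B_q$ be the matrix with entries $W^i \cdot_q W^j$. Let $A_q$ be the upper triangular matrix which agrees with $B_q$ above the diagonal, and has $1$ on the diagonal.

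Then $E$ has a dilating $\bC^*$-action. Each equivariant brane $L \subset E$ determines a vector $l_q \in R^m$, which reduces at $q = 1$ to $[L] \in H_n(E,F) \cong \bZ^m$. These vectors satisfy
\begin{equation}
B_q\, l_q = 0, \qquad L_0 \cdot_q L_1 = l_{0,q}^*\, A_q\, l_{1,q}.
\end{equation}
\end{theorem}

From this, Seidel obtains a dilating action on $M_f$ whenever the Hessian of $f$ has rank at least $2$ \cite[Example 1.14]{seidel15}. To cover all compound Du Val singularities, we need the following starting point.

\begin{lemma} \label{th:duval}
The Milnor fibre of every simple surface singularity $h$ has a dilating $\bC^*$-action.
\end{lemma}

\begin{proof}
Type $(A)$ is covered by the result just quoted. In general, put $h' = h + z_1^2 + z_2^2$. Then $M_{h'}$ has complex dimension $4$ and a dilating action. By definition, that action consists of a directed $A_\infty$-category $\scrC$, on whose morphism spaces $\bC^*$ acts compatibly with all compositions, and a cohomologically full and faithful functor $\scrF(M_{h'}) \rightarrow \Tw(\scrC)$.

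Both $M_h$ and $M_{h'}$ contain a configuration of vanishing cycles which intersect according to the Dynkin tree. Represent those in $M_{h'}$ by equivariant twisted complexes $C_a$. Change the grading of $\scrC$, and of the $C_a$, by subtracting twice the weight from the degree. Compositions preserve weights, and parities are unchanged. So this gives another directed category $\tilde\scrC$ with a $\bC^*$-action, and equivariant twisted complexes $\tilde{C}_a$ over it.

The top class of each sphere has weight $1$, so it now lies in degree $2$. Between adjacent vertices, the morphism spaces are one-dimensional in cohomology, and pair perfectly into the top classes. Between other distinct vertices they vanish. After shifting the objects, the cohomology level endomorphism algebra of $\bigoplus_a \tilde{C}_a$ is therefore the zigzag algebra of the tree, with arrows in degree $1$. The same holds for the configuration in $M_h$. Over $\bC$, the zigzag algebra of an ADE tree is intrinsically formal \cite{etgu-lekili17, lekili-ueda21, liu-wang23}. Hence the full subcategory of $\scrF(M_h)$ formed by the configuration embeds into $\Tw(\tilde\scrC)$, with image the $\tilde{C}_a$.

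Since $h$ is weighted homogeneous, with weights whose sum is not $1$, the configuration split-generates $\scrF(M_h)$. This is a theorem of Seidel; see \cite[Theorem 3.3]{keating15}. By \cite[Proposition 2.3]{seidel15}, $\Tw(\tilde\scrC)$ is closed under direct summands. The embedding therefore extends to all of $\scrF(M_h)$. The resulting action has weight $1$ on the top classes of the generators, so it is dilating by \cite[Lemma 4.5]{seidel15}.
\end{proof}

\subsection{Induction on the dimension}
Let $f$ be compound Du Val of dimension $n \geq 3$, and let $f'$ be its restriction to a generic hyperplane. Then $f'$ is again compound Du Val. Up to deformation, $M_f$ is the total space $E$ of an exact Lefschetz fibration with fibre $F = M_{f'}$. This is the construction from \cite[Example 2.13]{seidel14}, which is also used in \cite[Example 1.14]{seidel15}. We have the exact sequence
\begin{equation} \label{eq:sequence}
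0 \rightarrow H_n(E) \longrightarrow H_n(E,F) \longrightarrow H_{n-1}(F) \rightarrow 0.
\end{equation}
So there are $m = \mu_f + \mu_{f'}$ vanishing cycles $W^j$, and they span $H_{n-1}(F)$. Starting from Lemma \ref{th:duval}, we use Theorem \ref{th:seidel} repeatedly to equip $M_f$ with a dilating action. Write $K \subset \bQ(q)^m$ for the kernel of $B_q$, with the pairing given by $A_q$.

\begin{lemma} \label{th:rank}
Let $f$ be compound Du Val of dimension $n \geq 2$.
\begin{itemize}
\item[(i)] If a collection of equivariant spheres spans $H_n(M_f;\bQ)$, the matrix of their $q$-intersection numbers has rank at least $\mu_f$.
\item[(ii)] If $n \geq 3$, then $K$ has a basis in which the pairing has matrix $G_f$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n = 2$, part (i) holds already at $q = 1$, since the intersection form is definite.

Let $n \geq 3$, and assume (i) for $f'$. Then $B_q$ has rank at least $\mu_{f'}$, so $\dim K \leq \mu_f$. Apply Theorem \ref{th:pure} to a distinguished basis of $f$. This gives $\mu_f$ vectors in $K$ whose Gram matrix is $G_f$. Since $\det G_f \neq 0$, they form a basis. This proves (ii), and shows that the pairing on $K$ is nondegenerate.

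For spheres as in (i), the reductions of their vectors $l_q$ at $q = 1$ span a space of dimension $\mu_f$, by \eqref{eq:sequence}. The $l_q$ themselves therefore span $K$, and their Gram matrix has rank $\mu_f$.
\end{proof}

\subsection{Semicontinuity}
We can now derive the remaining statements from Section \ref{sec:results}.

\begin{proof}[Proof of Theorem \ref{th:main} and Corollary \ref{th:spheres}]
Apply Theorem \ref{th:pure} to each embedding $M_{g_i} \rightarrow M_f$. Spheres from different embeddings are disjoint, hence orthogonal. We obtain equivariant spheres whose matrix of $q$-intersection numbers is $\bigoplus_i G_{g_i}$. Expanding their vectors $l_q$ in the basis from Lemma \ref{th:rank}(ii) gives \eqref{eq:isometry}.

Suppose that $\xi = e^{2\pi i \alpha}$ is neither a pole of $C$, nor an eigenvalue of the monodromy of $f$ or of any $g_i$. Specializing to $q = \xi$ and dividing by $\omega$ gives
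\begin{equation} \label{eq:specialize}
\overline{C(\xi)}^{\,T} H_f(\alpha)\, C(\xi) = H_{g_1}(\alpha) \oplus \cdots \oplus H_{g_r}(\alpha).
\end{equation}
Pulling back a hermitian form cannot increase its number of positive eigenvalues. By Proposition \ref{th:nemethi}, this gives \eqref{eq:semicontinuity} outside a discrete set of $\alpha$. Both sides of \eqref{eq:semicontinuity} are continuous from the right, so it holds for all $\alpha$.

Adding the inequalities for $\alpha$ and $\alpha+1$ gives the one for Milnor numbers. If that is an equality, then so is \eqref{eq:semicontinuity} for every $\alpha$, and the jumps of the two sides agree. Let $e(\alpha)$ be the multiplicity of $\alpha$ in the mod $2$ spectrum of $f$, minus its total multiplicity for the $g_i$. Equality of the jumps says that $e(\alpha) = e(\alpha+1)$. In this case $C$ is square, so $\det G_f$ equals $\prod_i \det G_{g_i}$ up to a factor $c\,c^*$ with $c \in \bQ(q)$. To see that $e$ vanishes, we use that this factor is trivial, as follows.

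The vanishing cycles of $f$ and those of the $g_i$ are two bases of $K$, and both consist of vectors in $R^m$. Let $K_R = K \cap R^m$. This is the kernel of a map between free $R$-modules, and over $\bQ[q,q^{-1}]$ it becomes free of rank $\mu_f$. Let $\Delta$ be the determinant of the pairing on it. Each of $\det G_f$ and $\prod_i \det G_{g_i}$ is then $\Delta$ times a factor $c\,c^*$ with $c \in \bQ[q,q^{-1}]$. The two factors have the same span of degrees, since both determinants have span $\mu_f$. If both are units, the characteristic polynomials of the monodromies agree. This means $e(\alpha) + e(\alpha+1) = 0$, so $e = 0$. In general, the argument shows that the two mod $2$ spectra agree up to pairs $\{\alpha,\alpha+1\}$, which is all that the functions $\nu$ detect; see Remark \ref{th:equality}.

For Corollary \ref{th:spheres}, note that a rational homology sphere has $q$-selfintersection number $1 + (-1)^n q$. This is the matrix $G_g$ of a node, so the same argument applies. A node has $\nu_g(\alpha) = 1$ for the stated values of $\alpha$.
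\end{proof}

\begin{remark} \label{th:equality}
The last sentence of Theorem \ref{th:main} is to be read in the sense just established: the functions $\nu_f$ and $\sum_i \nu_{g_i}$ coincide, so the mod $2$ spectra agree after cancelling pairs $\{\alpha,\alpha+1\}$. When the Hessian of $f$ has rank at least $3$, no cancellation is needed. In that case $C$ has entries in $R$, by Theorem \ref{th:integral}. Comparing the spans of degrees of the determinants in \eqref{eq:isometry} shows that $\det C$ is a unit, so the characteristic polynomials agree.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:integral}]
Write $f = f' + z^2$, where $f'$ now has Hessian of rank at least $2$. Then $M_{f'}$ has a dilating action. Projection to $z$ makes $M_f$ into the total space of a Lefschetz fibration with fibre $M_{f'}$. A basis of vanishing cycles for it consists of two consecutive copies of a distinguished basis of $f'$, and the associated matching spheres form a distinguished basis of $f$ \cite[Section 6]{seidel10}. Write $A = A_{f'}$.

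By Theorem \ref{th:pure}, applied in dimension $n-1$, the matrices from Theorem \ref{th:seidel} can be taken to be
\[
B_q = \begin{pmatrix} G_{f'} & G_{f'} \\ G_{f'} & G_{f'} \end{pmatrix}, \qquad
A_q = \begin{pmatrix} A & G_{f'} \\ 0 & A \end{pmatrix}, \qquad G_{f'} = A - (-1)^n q A^T.
\]
Since $\det G_{f'} \neq 0$, the kernel of $B_q$ in $R^{2\mu_f}$ consists of the vectors $(v,-v)$. The pairing on those vectors has matrix $2A - G_{f'} = A + (-1)^n q A^T$. Setting $q = 1$ shows that $A = A_f$, so this matrix is $G_f$. Using this action on $M_f$ in the previous proof gives \eqref{eq:isometry} over $R$. In particular, \eqref{eq:specialize} now holds for every $\alpha$.

To obtain \eqref{eq:open}, it remains to count the positive eigenvalues of $H_f(\alpha_0)$ for arbitrary $\alpha_0$, when $f$ is weighted homogeneous. In that case $N = A^{-1}A^T$, which is the monodromy up to sign, has finite order. It preserves the form $A$, so its eigenspaces are mutually orthogonal. On the eigenspace with eigenvalue $\lambda$, we have $H_f(\alpha) = (\bar\omega + \lambda\omega) A$. This is a fixed nondegenerate hermitian form, multiplied by a real function of $\alpha$ with simple zeros.

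Let $a$ and $b$ be the numbers of spectral numbers congruent modulo $2$ to $\alpha_0$ and $\alpha_0+1$, respectively. At $\alpha_0$, the form vanishes on an eigenspace of dimension $a+b$, changes sign there, and is nondegenerate on the others. Let $p$ be its positive index on that eigenspace just after $\alpha_0$. Just before $\alpha_0$, the index is $a+b-p$. By Proposition \ref{th:nemethi}, the total index jumps by $b-a$, so $p = b$. Therefore $H_f(\alpha_0)$ has $\nu_f(\alpha_0) - b$ positive eigenvalues. This is the right hand side of \eqref{eq:open}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:homology}]
Use the equivariant spheres from the proof of Theorem \ref{th:main} as a basis for the source of \eqref{eq:homology}. Write $A = \bigoplus_i A_{g_i}$. For $v$ in the kernel, the corresponding combination of the vectors $l_q$ lies in $\bK[q,q^{-1}]^m$ and vanishes at $q = 1$. It is therefore divisible by $1-q$. For two such elements $v$ and $w$, it follows that
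\[
v^T A w + (-1)^n q\, v^T A^T w
\]
is divisible by $(1-q)^2$. Since this expression has degree at most $1$ in $q$, it is zero. Hence $v^T A w = 0$.

For simple singularities, $A + A^T$ is positive definite, which gives injectivity over $\bQ$. For a single sphere, $A = (1)$, so \eqref{eq:homology} is injective over every field.
\end{proof}

\end{document}
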